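\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title[The exact threshold of well-posedness]{SDEs with critical general distributional drifts: the exact threshold of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinzebulatov and Vafadar proved that a drift $b+q$ on $\R^d$, $d\ge3$, where $b$ has form-bound $\delta<4$ and $q\in\mathbf{BMO}^{-1}$ is divergence-free, determines a Feller semigroup independent of the regularization. We show that, in every dimension $d\geq 3$, this is true for all such drifts if and only if $\delta\le4$. For each $\delta>4$ we construct a drift whose cut-offs have two different Feller limits. Both solve the SDE from every point, so uniqueness is lost before any blow-up occurs. For $\delta\le4$ we also identify the generator, solve the SDE from every initial point, and prove uniqueness in law among energy solutions.
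\end{abstract}

\maketitle

\section{Introduction}

We study the stochastic differential equation
\begin{equation}\label{sde}
X_t=x-\int_0^t(b+q)(X_s)\,ds+\sqrt2B_t,\qquad x\in\R^d,\quad d\ge3.
\end{equation}
The field $b$ is form-bounded, written $b\in\mathbf F_\delta$: it is locally square integrable and
\begin{equation}\label{fb}
\|b\varphi\|_2^2\le\delta\|\nabla\varphi\|_2^2+c_\delta\|\varphi\|_2^2,\qquad\varphi\in W^{1,2}.
\end{equation}
The distribution $q$ belongs to $\mathbf{BMO}^{-1}$: $q^i=\sum_j\nabla_jQ^{ji}$ for an anti-symmetric matrix field $Q$ with entries in $\BMO$.

Let $\delta<4$. Kinzebulatov and Vafadar \cite[Theorem 5.1]{KV} proved that the semigroups of the regularized drifts $b_n+q_m$ converge, as $m\to\infty$ and then $n\to\infty$, to a Feller semigroup that does not depend on the regularization. They obtained a weak solution of \eqref{sde} itself when $\delta<1$, the drift has compact support, and the initial law has a sufficiently integrable density. Their evidence for the sharpness of $4$ is the Hardy drift $\sqrt\delta\frac{d-2}2|x|^{-2}x$, which blows up for $\delta\ge4(\frac d{d-2})^2$. This leaves a gap in each dimension, which for $d=3$ is $4\le\delta<36$. We close the gap.

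\subsection{Result \#1}
\emph{The theorem fails for every $\delta>4$, in every dimension} (Theorem \ref{thmB}). We construct compactly supported $b\in\mathbf F_\delta$ and $Q\in L^\infty$ for which the iterated limit does not exist. Two subsequences converge to different Feller diffusions, and each solves \eqref{sde} from every point.

\subsection{Result \#2}
\emph{The theorem holds for all $\delta\le4$, in a stronger form} (Theorem \ref{thmA}). The two limits may be taken jointly, and $b_n$ need only converge weakly, which in \cite{KV} required $\delta<1$. The generator is the maximal realization of the Kolmogorov operator. The process is a weak solution from every point, with no restriction on supports, and it is the only energy solution.

\subsection{Literature}
For $q=0$ and small $\delta$ the Feller semigroup goes back to Kovalenko and Sem\"enov \cite{KoS}. Kinzebulatov and Sem\"enov \cite{KS1,KS2} reached $\delta<4$. At $\delta=4$ the papers \cite{K,KS2,KV} construct a semigroup in an Orlicz space, on the torus or under conditions at infinity, without the Feller property. For $b=0$, see Qian--Xi \cite{QX} and Feng--Zhao \cite[Appendix B]{FZ}.

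Our weak solutions are of the type used by Bass--Chen \cite{BC} and Hao--Zhang \cite{HZ}. The notion of an energy solution, and the derivation of its uniqueness from the maximal domain, are adapted from Gr\"afner--Perkowski \cite{GP}. They treat absolutely continuous initial laws, with the non-solenoidal part of the drift in $L^p$, $p\geq d$.

Dependence of the limit on the regularization is known for measurable diffusion matrices (Nadirashvili \cite{Na}) and for transport without noise (Ciampa--Crippa--Spirito \cite{CCS}). Here the noise is additive and the drift is scaling-critical.

\subsection{Main instruments}
The counterexample is a binary tree of noisy NAND gates that the diffusion evaluates. The output of a truncated tree remembers the parity of its depth. The ability of such gates to correct small errors is due to von Neumann \cite{vN}; see also \cite{EP}. The field $b$ supplies one-way valves, which is where $\delta>4$ is needed. The field $q$ supplies the wires. To build them we combine convection-enhanced diffusion \cite{FP}, the lamination formula of Murat and Tartar \cite{MT}, and the idea of linking distant sets by thin conducting fibres (see \cite{CS}).

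The a priori estimates use Moser's test functions \cite{Mo}, applied to the Green function with exponents below $1$. As in Fabes--Stroock \cite{FS}, higher integrability of the Green function then gives a growth lemma of Krylov--Safonov type.

\subsection{Structure of the paper}
The theorems are stated in Section \ref{s_main}. In Sections \ref{s_pos} and \ref{s_neg} they are deduced from four PDE propositions, which are proved in Sections \ref{s_energy}--\ref{s_wire}.

\section{Notations and auxiliary results}

We write $\langle f\rangle=\int f\,dx$ and $\langle f,g\rangle=\langle f\cdot g\rangle$, and $(f)_B$ is the average over a ball $B$. Put $\|\phi\|_{-1,p}=\|(1-\Delta)^{-1/2}\phi\|_p$. The space $C_\infty$ consists of continuous functions vanishing at infinity. The space of continuous paths $\omega$, with locally uniform convergence, is denoted by $\mathbf C$. Feller semigroups are strongly continuous on $C_\infty$ and conservative. Their convergence means strong convergence in $C_\infty$, locally uniformly in $t\geq0$. Set
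\[
\delta_d=4\Big(\frac{d-1}{d-2}\Big)^2,\qquad\gamma(\delta)=(d-2)\Big(\frac{\sqrt\delta}2-1\Big).
\]
Besides the classical elliptic theory of \cite[Ch.\,8--9]{GT}, we use the following results.

\textbf{1.} The John--Nirenberg inequality: $(|Q-(Q)_B|^p)_B\le C_{d,p}\|Q\|_{\BMO}^p$ for $1\le p<\infty$.

\textbf{2.} Compensated compactness \cite{CLMS}: for anti-symmetric $Q$,
\begin{equation}\label{clms}
|\langle Q\nabla u,\nabla\varphi\rangle|\le C_d\|Q\|_{\BMO}\|\nabla u\|_2\|\nabla\varphi\|_2 .
\end{equation}
The pairing extends by continuity to $W^{1,2}\times W^{1,2}$. It vanishes for constant $Q$.

\textbf{3.} The trace inequality \cite[Sect.\,1.4]{M}: if a measure $\nu$ satisfies $\nu(B_\ell(x))\le K\ell^{d-1}$ for all $x$ and $\ell$, then
\begin{equation}\label{trace}
\int|\varphi|\,d\nu\le C_dK\|\nabla\varphi\|_1,\qquad\varphi\in C_c^\infty.
\end{equation}

\textbf{4.} Trotter's theorem \cite[IX.2.5]{Ka}. Let $e^{-t\Lambda_n}$ be strongly continuous contraction semigroups. Suppose that $(\mu+\Lambda_n)^{-1}$ converges strongly for some $\mu>0$, and that $\mu(\mu+\Lambda_n)^{-1}\to1$ strongly as $\mu\to\infty$, uniformly in $n$. Then $e^{-t\Lambda_n}$ converges to a strongly continuous contraction semigroup.

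\textbf{5.} If Feller semigroups converge to a Feller semigroup, then the path laws with a given starting point converge weakly in the Skorohod space \cite[Theorem 4.2.5]{EK}. If the approximating laws live on the closed subset $\mathbf C$, so does the limit, and the convergence holds on $\mathbf C$. The martingale problem for a Feller generator has a unique solution for each initial law \cite[Theorem 4.4.1]{EK}.

\section{General drifts}\label{s_main}

For $u\in W^{1,2}_{\loc}$ define the distribution
\[
Lu=L(b,Q)u=-\dv\big((I-Q)\nabla u\big)+b\cdot\nabla u=-\Delta u+(b+q)\cdot\nabla u .
\]
By \eqref{fb} and \eqref{clms}, $L:W^{1,2}\to W^{-1,2}$ is bounded. We call a pair $(b,Q)$ \emph{regular} if $b$ and $Q$ are smooth, $b$ is bounded, and $Q\in W^{1,\infty}$. A regular pair has a classical Feller semigroup $e^{-t\Lambda(b,Q)}$.

\begin{definition}\label{d_app}
An \emph{approximation} of $(b,Q)$ is a sequence of regular pairs $(b_n,Q_n)$ such that the $b_n$ satisfy \eqref{fb} with the given $\delta$ and a common $c_\delta$, $\sup_n\|Q_n\|_{\BMO}<\infty$, and
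\[
b_n\to b\ \text{ weakly in }L^2_{\loc},\qquad Q_n\to Q\ \text{ in }L^p_{\loc}\text{ for all }p<\infty .
\]
\end{definition}

Approximations exist, even with $b_n\to b$ strongly in $L^2_{\loc}$. If $\{b_n\}\in[b]$ and $\{q_m\}\in[q]$ in the sense of \cite[Sect.\,3.2]{KV}, then $(b_{n_k},Q_{m_k})$ is an approximation whenever $n_k,m_k\to\infty$.

\begin{definition}
Let $\PP$ be a law on $\mathbf C$ with $\omega_0=x$ a.s. We use the completed canonical filtration.

It is a \emph{weak solution} of \eqref{sde} if, for every approximation, $\int_0^t(b_n+q_n)(\omega_s)ds$ converges in probability, locally uniformly in $t$, to the same process $A_t$, and $(\omega_t-x+A_t)/\sqrt2$ is a Brownian motion in this filtration.

It is an \emph{energy solution} if the following hold for all $0<t_0<T$.
\begin{enumerate}[label=(E\arabic*)]
\item If $\phi_k\in C_c^\infty$ and $\|\phi_k\|_{-1,2}\to0$, then $\sup_{t_0\le t\le T}|\int_{t_0}^t\phi_k(\omega_s)ds|\to0$ in probability. The integral therefore has a continuous extension $\mathcal I_{t_0,t}(\phi)$ to $\phi\in W^{-1,2}$.
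\item For $\varphi\in C_c^\infty$, the process $\varphi(\omega_t)-\varphi(\omega_{t_0})+\mathcal I_{t_0,t}(L\varphi)$, $t\ge t_0$, is a local martingale.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thmA}
Let $d\ge3$, $b\in\mathbf F_\delta$ with $\delta\le4$, and $q\in\mathbf{BMO}^{-1}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item {\rm(Feller semigroup)} There is a Feller semigroup $e^{-t\Lambda}$ to which $e^{-t\Lambda(b_n,Q_n)}$ converges for every approximation. Its path laws $\PP_x$ are the weak limits on $\mathbf C$ of the approximating laws.
\item {\rm(Generator)} $D(\Lambda)=\{u\in C_\infty\cap W^{1,2}_{\loc}:Lu\in C_\infty\}$ and $\Lambda u=Lu$. These functions are H\"older continuous.
\item {\rm(Weak solution)} For every $x\in\R^d$, $\PP_x$ is a weak solution of \eqref{sde}.
\item {\rm(Uniqueness in law)} For every $x\in\R^d$, $\PP_x$ is the unique energy solution starting at $x$.
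\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmB}
Let $d\ge3$ and $\delta>4$. There exist $b\in\mathbf F_\delta$ with $c_\delta=0$ and a bounded anti-symmetric $Q$, both supported in $B_1$ and smooth outside a Cantor set, with the following property. There are $b_n\in C_c^\infty$ and anti-symmetric $Q_m\in C_c^\infty$ with
\[
|b_n|\le|b|,\quad|Q_m|\le|Q|,\qquad b_n\to b,\quad Q_m\to Q\quad\text{pointwise},
\]
and subsequences $\{n^0_k\}$, $\{n^1_k\}$, such that the limits
\[
\lim_k\lim_me^{-t\Lambda(b_{n_k^i},Q_m)},\qquad i=0,1,
\]
exist and are different Feller semigroups. The path laws of each are weak solutions of \eqref{sde} for every initial point.
\end{theorem}

These sequences belong to the classes $[b]$ and $[q]$ of \cite{KV}. So both the existence of the limit and its independence of the regularization in \cite[Theorem 5.1(i),(ii)]{KV} fail for every $\delta>4$.

Both proofs use the first part of the next result. Its second part shows that the stream matrices in Theorem \ref{thmB} must become large as $\delta\downarrow4$.

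\begin{theorem}\label{thmC}
Let $b\in\mathbf F_\delta$ with $\delta<\delta_d$, and $q\in\mathbf{BMO}^{-1}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every approximation has a subsequence whose semigroups converge to a Feller semigroup. The path laws of any such limit are weak solutions of \eqref{sde} for every initial point.
\item For every $N$ there is $\varepsilon(d,N)>0$ such that, if $\delta<4+\varepsilon(d,N)$, the semigroups of all approximations with $\|Q_n\|_{\BMO}\le N$ converge to the same limit.
\end{enumerate}
\end{theorem}

\begin{remark}
The threshold $4$ is exact for the class of drifts $b+q$. For the subclass $q=0$, Theorem \ref{thmC}(ii) puts the threshold strictly above $4$, and we do not determine it. We also do not address assertions (v)--(viii) of \cite[Theorem 5.1]{KV}, which concern only that subclass.
\end{remark}

\section{Proofs of Theorems \ref{thmA} and \ref{thmC}}\label{s_pos}

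\subsection{Main PDE results}
In the first two propositions, $(b,Q)$ is regular, \eqref{fb} holds with $\delta<\delta_d$, $\|Q\|_{\BMO}\le N$, and $\mu>c_\delta\geq0$. The resolvent $R_\mu=(\mu+\Lambda(b,Q))^{-1}$ acts on bounded Borel functions through its kernel.

\begin{proposition}[Embedding property]\label{p_emb}
There are $s=s(d,\delta)\in(d,\infty)$ and $C=C(d,\delta,N)$ such that, with $\kappa=1-d/s$,
\begin{equation}\label{emb}
\|\mu R_\mu f\|_\infty\le C\mu^{\frac d{2s}}\|f\|_s,\qquad
\|R_\mu\dv F\|_\infty+\|R_\mu(b\cdot F)\|_\infty\le C\mu^{-\frac\kappa2}\|F\|_s
\end{equation}
for all bounded Borel $f$ and all $F\in[C_b^1]^d$. If $\varphi\in C_c^\infty$ is supported in a ball of radius $\ell$, and $\tau_\ell=\inf\{t:|\omega_t-\omega_0|\ge\ell\}$, then
\begin{equation}\label{exit}
\|\mu R_\mu\varphi-\varphi\|_\infty\le C\mu^{-\frac\kappa2}\ell^{\frac ds}\|\nabla\varphi\|_\infty,\qquad
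\sup_x\EE_xe^{-\mu\tau_\ell}\le C(\mu\ell^2)^{-\frac\kappa2}.
\end{equation}
\end{proposition}

\begin{proposition}[H\"older continuity]\label{p_hol}
There is $\alpha=\alpha(d,\delta,N)\in(0,1)$ such that $\|R_\mu f\|_{C^\alpha(\R^d)}\le C(d,\delta,N,c_\delta,\mu)\|f\|_\infty$ for all $f\in C_\infty$.
\end{proposition}

\begin{proposition}[Uniqueness of bounded solutions]\label{p_uni}
Let $b\in\mathbf F_\delta$, $q\in\mathbf{BMO}^{-1}$ and $\mu>0$. Let $u\in L^\infty\cap W^{1,2}_{\loc}$ solve $(\mu+L)u=0$. If $\delta\le4$, or if $\delta>4$ and $u\in C^\alpha(\R^d)$ with $\gamma(\delta)<\alpha<1$, then $u=0$.
\end{proposition}

\subsection{Proof of Theorem \ref{thmC}}
An index $n$ refers to the pair $(b_n,Q_n)$. Put $c_n=b_n+q_n$ and fix $\mu>c_\delta$.

\emph{Step 1: compactness.} For $f\in C_c^\infty$ the functions $R^n_\mu f$ are equicontinuous by Proposition \ref{p_hol}. By the second bound in \eqref{exit}, they vanish at infinity uniformly in $n$. So $R_\mu^n$ converges strongly along a subsequence. The first bound in \eqref{exit} gives the other hypothesis of Trotter's theorem. Applied to $\varphi(\cdot/\ell)$ with $\ell\to\infty$, it also shows that the limit is conservative. From now on we work along a subsequence converging to a Feller semigroup $e^{-t\Lambda}$. Then $\PP_x^n\to\PP_x$ weakly on $\mathbf C$.

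\emph{Step 2: the resolvent equation.} Let $f\in C_\infty$, $u_n=R^n_\mu f$ and $u=(\mu+\Lambda)^{-1}f$. We claim that
\begin{equation}\label{res}
u\in C^\alpha\cap W^{1,2}_{\loc},\qquad(\mu+L)u=f .
\end{equation}
Lemma \ref{l_en}(a) below, applied to $1+\mu^{-1}\|f\|_\infty-u_n$, bounds $u_n$ in $W^{1,2}_{\loc}$. Hence $z_n=u_n-u$ tends to $0$ uniformly and weakly in $W^{1,2}_{\loc}$, and $g_n=f-\mu u_n-b_n\cdot\nabla u_n$ is bounded in $L^1_{\loc}$. Testing the equation for $u_n$ with $\eta^2z_n$, $\eta\in C_c^\infty$, gives
\[
\|\eta\nabla z_n\|_2^2=\langle g_n,\eta^2z_n\rangle-\langle(I-Q_n)\nabla z_n,z_n\nabla\eta^2\rangle-\langle(I-Q_n)\nabla u,\nabla(\eta^2z_n)\rangle .
\]
The first two terms are $O(\|z_n\|_\infty)$. The third tends to $0$ if $u$ is replaced by a smooth function, and hence, by \eqref{clms} and density, also for $u$. Thus $\nabla u_n\to\nabla u$ strongly in $L^2_{\loc}$, and \eqref{res} follows.

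This proves (ii). Indeed, let $\delta'=(4+\delta_d)/2$, and choose $\varepsilon>0$ with $4+\varepsilon\le\delta'$ and $\gamma(4+\varepsilon)\le\alpha(d,\delta',N)$. By \eqref{res} and Proposition \ref{p_uni}, any two subsequential limits have the same resolvent for large $\mu$.

\emph{Step 3: additive functionals.} Put $\|\phi\|_*=\|\phi\|_{-1,2}+\|\phi\|_{-1,2s}$. We claim that
\begin{equation}\label{af}
\EE_x^n\sup_{t\le T}\Big|\int_0^t\phi(\omega_r)dr\Big|^2\le C_T\|\phi\|_*^2,\qquad\phi\in C_c^\infty .
\end{equation}
By weak convergence the same bound then holds under $\PP_x$.

Let $\|\phi\|_*=1$. Write $\phi=f+\dv F$ with $f=(1-\Delta)^{-1}\phi$ and $F=-\nabla f$. Their norms in $L^s$ and $L^{2s}$ are at most $C$. The function $\psi=R^n_\mu\phi$ is smooth and belongs to $C_b^1$, and $\|\psi\|_\infty\le C$ by \eqref{emb}. Applying $R_\mu^n$ to the identity $(\mu+L_n)\psi^2=2\psi\phi-\mu\psi^2-2|\nabla\psi|^2$, we get
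\[
R^n_\mu|\nabla\psi|^2\le R^n_\mu\big(\psi f+\dv(\psi F)-F\cdot\nabla\psi\big)\le C+\tfrac12R^n_\mu|F|^2+\tfrac12R^n_\mu|\nabla\psi|^2 .
\]
So $R_\mu^n|\nabla\psi|^2\le C$. Now \eqref{af} follows from Doob's inequality and It\^o's formula
\[
\int_0^t\phi(\omega_r)dr=\psi(x)-\psi(\omega_t)+\mu\int_0^t\psi(\omega_r)dr+\sqrt2\int_0^t\nabla\psi(\omega_r)\,dB_r .
\]

Next, for any approximation and any $\chi\in C_c^\infty$,
\begin{equation}\label{cn}
\|\chi c_n-\chi(b+q)\|_*\to0 .
\end{equation}
For $q_n$ this follows from $\chi q_n^i=\sum_j\big(\nabla_j(\chi Q_n^{ji})-Q_n^{ji}\nabla_j\chi\big)$. The fields $\chi b_n$ converge in $W^{-1,2}$ by Rellich's theorem. Testing \eqref{fb} with cut-off functions shows that the measures $|\chi b_n|dx$ satisfy the hypothesis of \eqref{trace} uniformly in $n$. Since their supports lie in a fixed ball, $\chi b_n$ is bounded in $W^{-1,4s}$. Interpolation gives \eqref{cn}.

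\emph{Step 4: the SDE.} The maps $Y^m_t(\omega)=\omega_t-x+\int_0^tc_m(\omega_r)dr$ are continuous from $\mathbf C$ to $\mathbf C$. Use \eqref{af} and \eqref{cn} with $\chi=1$ on a large ball, together with the tightness of $\{\PP_x^n\}$. For all $T,\epsilon>0$ this gives
\[
\lim_{m,m'\to\infty}\sup_n\PP_x^n\Big(\sup_{t\le T}|Y_t^m-Y_t^{m'}|>\epsilon\Big)=0,
\]
and the same holds for $\PP_x$. So $Y^m$ converges in $\PP_x$-probability to an adapted continuous process $Y$. By \eqref{af} and \eqref{cn}, any other approximation used in the definition of $Y^m$ gives the same $Y$.

By \cite[Theorem 3.2]{Bil}, the law of $(\omega,Y^n)$ under $\PP_x^n$ converges to that of $(\omega,Y)$ under $\PP_x$. Under $\PP^n_x$ the process $Y^n/\sqrt2$ is a Brownian motion whose increments are independent of the past of $\omega$. This property passes to weak limits, which proves (i). \qed

\subsection{Proof of Theorem \ref{thmA}}
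By \eqref{res} and Proposition \ref{p_uni}, all limits in Theorem \ref{thmC}(i) coincide. This gives (i) and (iii). One inclusion in (ii) is \eqref{res}. Conversely, let $u\in C_\infty\cap W^{1,2}_{\loc}$ and $Lu\in C_\infty$. Then $u-(\mu+\Lambda)^{-1}(\mu+L)u$ vanishes by Proposition \ref{p_uni}.

To prove (iv), fix an approximation with $b_n\to b$ strongly in $L^2_{\loc}$.

\emph{Step 1.} Let $\nu$ be a bounded probability density and $H_n=\int_0^T|b_n(\omega_r)|^2dr$. We show that
\begin{equation}\label{tight}
\lim_{K\to\infty}\limsup_n\PP_\nu^n(H_n>K)=0 .
\end{equation}
The function
\[
w_{n,K}(x)=\int_0^\infty e^{-t}\,\EE_x^n\exp\Big(-\frac1K\int_0^t|b_n(\omega_r)|^2dr\Big)dt\in[0,1]
\]
solves $(1+L_n+K^{-1}|b_n|^2)w=1$. Lemma \ref{l_en}(a), applied to $2-w_{n,K}$, bounds it in $W^{1,2}_{\loc}$. Any weak limit point as $n,K\to\infty$ is a bounded solution of $(1+L)w=1$, so it equals $1$ by Proposition \ref{p_uni}. Thus $\langle1-w_{n,K},\nu\rangle\to0$. Since $1-w_{n,K}(x)\ge e^{-T}(1-e^{-1})\PP_x^n(H_n>K)$, we obtain \eqref{tight}.

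\emph{Step 2: {\rm(E1)}.} Put $S_\phi=\sup_{t\le T}|\int_0^t\phi(\omega_r)dr|$. Let $\mathbb Q^n$ be the $\sigma$-finite path measure of the pair $(0,Q_n)$ with Lebesgue initial measure. It is stationary, and time reversal changes the sign of the drift. We use the forward--backward argument of Lyons and Zheng \cite{LZ}. Adding It\^o's formulas for $f=(1-\Delta)^{-1}\phi$ in the two directions of time gives
\[
-2\int_0^t\Delta f(\omega_r)dr=M_t+\hat M_T-\hat M_{T-t}.
\]
Here $M$ and $\hat M$ are the forward and backward martingales, each with second moment $2T\|\nabla f\|_2^2$ at time $T$. Hence $\int S_\phi^2\,d\mathbb Q^n\le C_T\|\phi\|_{-1,2}^2$.

The Girsanov density $Z$ that adds the drift $-b_n$ satisfies $\EE[Z^2;H_n\le K]\le e^{K/2}$. By the Cauchy--Schwarz inequality,
\[
\PP_\nu^n(S_\phi>\epsilon)\le\PP_\nu^n(H_n>K)+C_Te^{K/4}\|\nu\|_\infty^{1/2}\epsilon^{-1}\|\phi\|_{-1,2}.
\]
The event on the left is open. So \eqref{tight} shows that $S_{\phi_k}\to0$ in $\PP_\nu$-probability whenever $\|\phi_k\|_{-1,2}\to0$. By approximation in $L^1$, this holds for every probability density $\nu$.

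Take $\nu=t_0^{-1}\int_0^{t_0}\PP_x(\omega_r\in\cdot)\,dr$. It has a density, because the first bound in \eqref{emb} passes to the limit for $f\in C_c$. By the Markov property at the times $r\le t_0$,
\[
\PP_x\Big(\sup_{t_0\le t\le T}\Big|\int_{t_0}^t\phi_k(\omega_r)dr\Big|>2\epsilon\Big)\le\PP_\nu(S_{\phi_k}>\epsilon)\to0 .
\]

\emph{Step 3: {\rm(E2)}.} The functionals $M_t^m=\varphi(\omega_t)+\int_0^tL_m\varphi(\omega_r)dr$ are bounded and continuous on $\mathbf C$, and $M^n$ is a $\PP_x^n$-martingale. By \eqref{af} and \eqref{cn}, $\{M_t^m\}_m$ is Cauchy in $L^2(\PP_x^n)$ uniformly in $n$, and also in $L^2(\PP_x)$. Test the martingale identity against a bounded continuous function of the past, replace $M^n$ by $M^m$, and let $n\to\infty$ and then $m\to\infty$. It follows that $\lim_mM^m$ is a $\PP_x$-martingale. Since $L_m\varphi\to L\varphi$ in $W^{-1,2}$, this gives (E2).

\emph{Step 4: uniqueness.} Let $\PP$ be an energy solution and $u\in D(\Lambda)$. Take $\chi\in C_c^\infty$ equal to $1$ on $B_{R+1}$. The mollifications of $\chi u$ converge uniformly and in $W^{1,2}$. A locally uniform limit in probability of continuous local martingales is a local martingale, so (E2) holds for $\varphi=\chi u$.

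On $B_{R+1}$ the distribution $L(\chi u)$ equals the continuous function $\Lambda u$. Mollifying it, we see that $\mathcal I_{t_0,t}(L(\chi u))=\int_{t_0}^t\Lambda u(\omega_r)dr$ up to the first time after $t_0$ at which $|\omega_t|\ge R$. Letting $R\to\infty$ and $t_0\downarrow0$, we find by bounded convergence that $u(\omega_t)+\int_0^t\Lambda u(\omega_r)dr$ is a $\PP$-martingale. Therefore $\PP=\PP_x$. \qed

\section{Proof of Theorem \ref{thmB}}\label{s_neg}

We may assume that $4<\delta<\delta_d$. Fix $0<\gamma_0<\gamma(\delta)$ and put $\beta=d-2+\gamma_0$, so that $\beta<\sqrt\delta\,\frac{d-2}2$. The construction depends on a small parameter $r>0$. In Sections \ref{ss_tree}--\ref{ss_bar} the constants do not depend on $r$ or $n$.

The next proposition says that a divergence-free drift can act as a short circuit between two balls.

\begin{proposition}[Short circuit]\label{p_wire}
Let $U$ be a bounded connected open set with smooth boundary. Let $J\subset U$ be the union of two disjoint closed balls that are joined by a circular arc in $U$. Put
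\[
V=\{\varphi\in W_0^{1,2}(U):\varphi\text{ takes a single value on }J\}.
\]
Consider finitely many pairs $(b,u)$, with $b$ smooth on $\bar U$, and $u$ Lipschitz on $\bar U$ and taking a single value on $J$. Suppose that for each pair the functional
\[
\varphi\mapsto\mathcal E(u,\varphi)=\langle\nabla u,\nabla\varphi\rangle+\langle b\cdot\nabla u,\varphi\rangle
\]
is non-negative for $0\le\varphi\in V$ and is not identically zero on $V$. Then there is one anti-symmetric $Q\in C_c^\infty(U)$ such that, for each pair, the solution of
\[
L(b,Q)z=0\ \text{ in }U,\qquad z=u\ \text{ on }\partial U
\]
satisfies $z\le u$ near $\partial U$.
\end{proposition}

\subsection{The circuit}\label{ss_tree}
Let $w$ range over the finite words in the letters $1,2$. To each $w$ we attach three \emph{chambers} $E_w,C_w^0,C_w^1$ and five \emph{arrows of $w$}:
\begin{equation}\label{arrows}
E_w\to E_{w1},\quad C^0_{w1}\to C_w^1,\quad C^1_{w1}\to E_{w2},\quad C^0_{w2}\to C^1_w,\quad C^1_{w2}\to C_w^0 .
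\end{equation}
One may think of $E_w$ as the entrance of a gate and of $C^i_w$ as its output $i$. The arrows say that the output of $w$ is the NAND of the outputs of $w1$ and $w2$.

We form a tree of \emph{nodes} with root $C^0_\emptyset$ as follows.
\begin{itemize}
\item[--] The chambers $E_w,C_w^1,C^0_{w1},C^0_{w2}$ are children of $C_w^0$.
\item[--] Every chamber $v$ has a child $D(v)$, its \emph{drain}.
\item[--] For every arrow $v\to v^+$, the chamber $v^+$ has a child $M(v)$, a \emph{mouth}.
\end{itemize}
Drains and mouths have no children. Let $|v|$ denote depth in this tree, so that $|C_w^0|=|w|$ and $|E_w|=|C_w^1|=|w|+1$. The two drains $D_i=D(C^i_\emptyset)$ belong to no arrow.

Each node $v$ is given a centre $x_v$ on the axis $\R e_1$, an open ball $S_v=B_{\sigma_v}(x_v)$, and a closed ball $K_v=\bar B_{\ell_v}(x_v)$. Here $\ell_v=r^3\sigma_v$ for drains and $\ell_v=r\sigma_v$ otherwise. The annulus $S_v\setminus K_v$ is the \emph{neck} of $v$. For the root, $S_v=B_1$. For a child $v'$ of $v$,
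\[
\sigma_{v'}=\ell_v/10,\qquad x_{v'}=x_v+y\,\ell_ve_1 .
\]
We take $y=0$ for the drain; $y=-\frac12,-\frac14,\frac14,\frac12$ for $E_w,C^1_w,C^0_{w1},C^0_{w2}$ respectively; $y=-\frac34$ for the mouths $M(C^0_{w2})$; and $y=\frac34$ for all other mouths.

The closed balls $\bar S_{v'}$ of the children of a chamber $v$ are disjoint and lie in the interior of $K_v$. Removing them from that interior leaves a smooth connected domain $H_v$. All necks and all domains $H_v$ are pairwise disjoint. They accumulate only on the Cantor set $\bigcap_n\bigcup_{|w|=n}\bar S_{C^0_w}$. The similarity $\phi_w(x)=x_{C^0_w}+\sigma_{C^0_w}x$ maps $B_1$ onto $S_{C^0_w}$.

For an arrow $e=(v\to v^+)$ of $w$, put $J_e=K_{D(v)}\cup K_{M(v)}$. Since $d\ge3$, we can fix ten different half-planes bounded by the axis, one for each position in \eqref{arrows} and each parity of $|w|$. Let $\Gamma_e$ be the union of $J_e$ and the semicircle with endpoints $x_{D(v)}$, $x_{M(v)}$ in the corresponding half-plane.

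A closed ball centred on the axis misses this semicircle unless it contains an endpoint. Hence $\Gamma_e$ misses $J_{e'}$ for $e'\ne e$, and
\begin{equation}\label{loc}
\Gamma_e\subset{\rm int}\,K_{C^0_w}\setminus\Big(\bigcup_{j,k=1}^2\bar S_{C^0_{wjk}}\cup\bar S_{D_0}\cup\bar S_{D_1}\cup\{x_0\}\Big),
\end{equation}
where $x_0=x_{E_\emptyset}+\frac12\ell_{E_\emptyset}e_1\in H_{E_\emptyset}$. Semicircles in different half-planes are disjoint, and those in the same half-plane are disjoint by \eqref{loc}. So the sets $\Gamma_e$ are pairwise disjoint.

The set $\phi_w^{-1}\Gamma_e$ is one of ten fixed sets. Choose thin smooth connected neighbourhoods of these ten sets, and let $U_e\supset\Gamma_e$ be their images under $\phi_w$. We can arrange that the closures $\bar U_e$ satisfy \eqref{loc} and are pairwise disjoint. Indeed, given \eqref{loc}, we only have to separate the arrows of $w$ from each other and from those of $w1$ and $w2$. Up to similarity these are finitely many conditions.

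\subsection{The field $b$}
For each chamber or drain $v$ put
\[
b_v(x)=\beta\,\zeta_v(|x-x_v|)\frac{x-x_v}{|x-x_v|^2}.
\]
Here $\zeta_v\in C_c^\infty((\ell_v,\rho_v))$, $0\le\zeta_v\le1$, and $\zeta_v=1$ on $[2\ell_v,\rho_v/2]$. We take $\rho_v=\sigma_v$ for drains and $\rho_v=\sqrt{\ell_v\sigma_v}$ for chambers. In each of the two cases, the $\zeta_v$ are dilates of one function. Summing over chambers, set
\[
b=\sum_v(b_v+b_{D(v)}),\qquad b_n=\sum_{|v|\le n}(b_v+b_{D(v)}).
\]
The summands have disjoint supports.

\begin{lemma}\label{l_hardy}
If $r$ is small, then $b\in\mathbf F_\delta$ with $c_\delta=0$.
\end{lemma}

\begin{proof}
Let $\Phi(x)=\sum_vr^{|v|/4}|x-x_v|^{2-d}$, the sum being over chambers. There are at most $4^k$ chambers of depth $k$, so $\Phi$ is a positive superharmonic function. Therefore
\begin{equation}\label{gs}
\langle|\nabla\log\Phi|^2\varphi^2\rangle\le4\|\nabla\varphi\|_2^2 .
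\end{equation}
(Test $-\Delta\Phi\ge0$ with $\varphi^2/\Phi$, first for mollifications of $\Phi$, and use Fatou's lemma.)

Let $x$ lie in the support of $b_v+b_{D(v)}$, and put $\rho=|x-x_v|$. Then either $\rho\le\ell_v/10$ or $\ell_v\le\rho\le r^{-1/2}\ell_v$. We show that the term $v$ dominates $\Phi$ and $\nabla\Phi$ at $x$.

A chamber $v'$ descending from $v$ has $0.15\ell_v\le|x_{v'}-x_v|\le0.6\ell_v$, so $|x-x_{v'}|\ge\rho/3$. The coefficients of these chambers sum to at most $8r^{1/4}r^{|v|/4}$.

For any other chamber $v'\ne v$, let $|v|-k$, $k\ge1$, be the depth of the last common ancestor of $v$ and $v'$ (possibly $v'$ itself). Then
\[
|x-x_{v'}|\ge\tfrac1{20}(10/r)^k\ell_v\ge\tfrac12r^{-k/2}\rho .
\]
For a given $k$ the coefficients sum to at most $2r^{-k/4}r^{|v|/4}$.

So the other terms change $\Phi$ and $\nabla\Phi$ by a relative amount $O(r^{1/4})$, and
\[
|\nabla\log\Phi(x)|=(d-2)\rho^{-1}\big(1+O(r^{1/4})\big).
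\]
For small $r$ we get $|b(x)|\le\beta/\rho\le\frac{\sqrt\delta}2|\nabla\log\Phi(x)|$. Now apply \eqref{gs}.
\end{proof}

A radial solution of $L(b_n,0)u=0$ in the neck of $v$ satisfies
\[
\rho u'(\rho)=\big(u(\sigma_v)-u(\ell_v)\big)\pi(\rho),\qquad\frac{\rho\pi'}{\pi}=\beta\zeta-(d-2),\qquad\int_{\ell_v}^{\sigma_v}\pi\,\frac{d\rho}\rho=1,
\]
where $\zeta=\zeta_v$ if $b_v$ occurs in $b_n$, and $\zeta=0$ otherwise. Consequently, up to factors bounded above and below,
\begin{equation}\label{pi}
\pi(\rho)\asymp\begin{cases}
(\ell_v/\rho)^{d-2}&\text{in a neck without drift},\\
(\rho/\sigma_v)^{\gamma_0}&\text{in the neck of a drain with drift},\\
\min\{(\rho/\rho_v)^{\gamma_0},(\rho_v/\rho)^{d-2}\}&\text{in the neck of a chamber with drift}.
\end{cases}
\end{equation}
Thus $\pi\asymp1$ at the inner end in the first case and at the outer end in the second. At every other end $\pi=o(1)$ as $r\to0$. This uses $\gamma_0>0$, that is, $\delta>4$.

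\subsection{A barrier}\label{ss_bar}
Fix $n\ge1$. Call the chambers $E_w,C_w^0,C_w^1$ with $|w|\le n$ \emph{live}. For such $w$ let $i(w)\in\{0,1\}$ be the parity of $n-|w|$. Define $a_\emptyset=0.01$, $g_\emptyset=1$ and, for $|w|<n$,
\[
(a_{w2},g_{w2})=(a_w+0.01g_w,\,g_w),\qquad
(a_{w1},g_{w1})=\begin{cases}(a_w+0.08g_w,\,g_w),&i(w)=0,\\(a_w+0.01g_w,\,0.21g_w),&i(w)=1.\end{cases}
\]
With $i=i(w)$, $\theta_0=0.2$ and $\theta_1=0.06$, put
\[
h(C_w^i)=a_w,\qquad h(C_w^{1-i})=a_w+g_w,\qquad h(E_w)=a_w+\theta_ig_w .
\]
For $|w|<n$ the values of $100(h-a_w)/g_w$ along the arrows \eqref{arrows} are
\[
\begin{array}{c|ccccc}
i(w)=0&20\to14&108\to100&8\to7&101\to100&1\to0\\
i(w)=1&6\to5.2&1\to0&22\to21&1\to0&101\to100
\end{array}
\]
So $h$ drops by at least $0.008g_w$ along each arrow of $w$.

We extend $h$ to the remaining children of live chambers.
\begin{itemize}
\item[--] For an arrow $v\to v^+$ of $w$ with $|w|<n$, put $h(D(v))=h(M(v))=\frac12(h(v)+h(v^+))$.
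\item[--] For $|w|=n$, put $h=a_w+2g_w$ at $C^0_{w1}$, at $C^0_{w2}$, and at the drains and mouths of the arrows of $w$.
\item[--] Put $h(D_i)=h(C^i_\emptyset)-0.01$ for $i=0,1$.
\end{itemize}
For a live chamber $v$ indexed by $w$, write $g_v=g_w$. Then $h(v)$ differs by $O(g_v)$ from the values of $h$ at the parent and at the children of $v$.

Each live chamber has an \emph{exit sphere}, which is one component of $\partial H_v$. If $|v|\le n$, it is $\partial S_{D(v)}$. If $|v|=n+1$, so that $v$ is $E_w$ or $C_w^1$ with $|w|=n$, it is $\partial K_v$. The node on the other side of the adjoining neck is $D(v)$ in the first case and $C^0_w$ in the second. In both cases $h$ is at most $h(v)-0.004g_v$ at that node. By \eqref{pi}, the adjoining neck has $\pi\asymp1$ at the exit sphere, whereas $\pi=o(1)$ at all other components of $\partial H_v$.

Let $\Psi_v$ be harmonic in $H_v$, equal to $1$ on the exit sphere and to $0$ on the rest of $\partial H_v$. For $0<\epsilon\le0.002$, define a Lipschitz function $u$ on $\bar B_1$ as follows:
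\begin{itemize}
\item[--] $u=h(v)-\epsilon g_v\Psi_v$ on $H_v$, for each live chamber $v$;
\item[--] $u=h(v)$ on $K_v$, for each other child $v$ of a live chamber;
\item[--] $u=1$ on $\partial B_1$;
\item[--] in the remaining necks, $u$ is the radial solution of $L(b_n,0)u=0$ with these boundary values.
\end{itemize}
Then $\nu=L(b_n,0)u$ is a measure in $B_1$ carried by finitely many spheres.

\begin{lemma}\label{l_bar}
One can fix $\epsilon$, and then take any sufficiently small $r$, independently of $n$, so that:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\nu\ge0$ outside $K_{D_0}\cup K_{D_1}\cup\bigcup_eJ_e$, and $\nu$ has positive density on $\partial H_v$ for every live $v$;
\item for every arrow $e$, the function $u$ takes a single value on $J_e$, and $\nu(J_e)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathbf n$ be the outer normal of $H_v$. The density of $\nu$ on $\partial H_v$ is $\partial_{\mathbf n}u$ computed from $H_v$, minus $\partial_{\mathbf n}u$ computed from the neck.

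Up to similarity there are finitely many pairs $(H_v,\Psi_v)$, and they do not depend on $r$. Hence $|\nabla\Psi_v|\le C_1/\ell_v$. By Hopf's lemma, $-\partial_{\mathbf n}\Psi_v\ge c_1/\ell_v$ on the spheres other than the exit sphere.

On the exit sphere, $u$ decreases into the neck at a rate of at least $c_2g_v/\ell_v$. So the density there is at least $(c_2-C_1\epsilon)g_v/\ell_v$. On the other spheres it is at least $(c_1\epsilon-o(1))g_v/\ell_v$. Choose $\epsilon<c_2/C_1$, and then $r$ small.

It remains to consider the spheres $\partial K_{C^0_w}$ with $|w|=n+1$. There $u$ is constant inside and decreases outwards, so the density is positive.

(b) Let $e=(v\to v^+)$ be an arrow of $w$. That $u$ takes a single value on $J_e$ is clear from the definition. If $|w|>n$, then $u$ is constant near $J_e$. If $|w|=n$, then near each of the two balls $u$ is constant or decreases outwards. In both cases $\nu(J_e)\geq0$.

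If $|w|<n$, then by \eqref{pi}
\[
\nu(J_e)\ge\big(h(v)-h(v^+)\big)\big(c\,\ell_{M(v)}^{d-2}-C\ell_{D(v)}^{d-2}\big).
\]
Since $|v^+|\le|v|+1$, we have $\ell_{D(v)}/\ell_{M(v)}=r^2\ell_v/\ell_{v^+}\le10r$. So $\nu(J_e)>0$ for small $r$.
\end{proof}

We now fix $\epsilon$ and $r$ so that Lemmas \ref{l_hardy} and \ref{l_bar} hold.

\subsection{The matrix $Q$}
Let $e$ be an arrow of $w$ with $|w|\le n$. The pair $(b_n,u)$ satisfies the hypotheses of Proposition \ref{p_wire} in $U_e$, with $J=J_e$. Indeed, $\mathcal E(u,\varphi)=\int\varphi\,d\nu\ge0$ for $0\le\varphi\in V$, by Lemma \ref{l_bar}. The two balls of $J_e$ lie in the balls $S_{v'}$ of different children of $C_w^0$. So $U_e$ meets $\partial H_{C^0_w}$, and the functional is not zero.

Rescale this pair by $\phi_w$, and replace $u$ by $(u-a_w)/g_w$. Since $\bar U_e$ satisfies \eqref{loc}, the result depends only on the half-plane of $e$, on $i(w)$, on the last letter of $w$ (if any), and on $\min\{n-|w|,2\}$. Thus only finitely many pairs occur as $n$ and $w$ vary.

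We may therefore apply Proposition \ref{p_wire} once in each of the ten model domains, and compose the resulting matrices with $\phi_w^{-1}$. This gives, for all arrows $e$, uniformly bounded matrices $Q_e\in C_c^\infty(U_e)$ that do not depend on $n$. Let $Q=\sum_eQ_e$, and let $Q_m$ be the sum over the arrows of words of length at most $m$.

\begin{lemma}\label{l_hit}
Let $m\ge n\ge1$, and let $i$ be the parity of $n$. The diffusion of the pair $(b_n,Q_m)$, started at $x_0$, leaves $\Omega=B_1\setminus(K_{D_i}\cup\bar S_{D_{1-i}})$ through $\partial K_{D_i}$ with probability at least $0.79$.
\end{lemma}

\begin{proof}
Let $y(x)$ be the probability of leaving $\Omega$ through the rest of its boundary. It is continuous on $\bar\Omega$ and solves $L(b_n,Q_m)y=0$.

For each arrow $e$ of a word of length at most $n$, replace $u$ in $U_e$ by the solution of $L(b_n,Q_e)z=0$ with the same boundary values. Call the resulting continuous function $\tilde u$. It vanishes on $K_{D_i}$, and $\tilde u\ge1$ on $\partial B_1\cup\partial S_{D_{1-i}}$. Also $\tilde u(x_0)=u(x_0)\le0.21$. So it suffices to prove $y\le\tilde u$.

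Suppose that $\tilde u-y$ attains a negative minimum at $x\in\Omega$. If $x$ lies in one of the sets $U_e$ just used, then $\tilde u-y$ is a solution near $x$, and so it is constant near $x$.

Otherwise $\tilde u(x)=u(x)$, and $\tilde u\le u$ near $x$ by Proposition \ref{p_wire}. Thus $u-y$ has a local minimum at $x$. Near $x$, either $Q_m=0$ and $\nu\ge0$, or $u$ is constant. In both cases $u-y$ is a weak supersolution near $x$, so it is constant there by the strong maximum principle \cite[Theorem 8.19]{GT}. Since $\tilde u-y$ lies between its minimum and $u-y$, it too is constant near $x$.

The set of minimum points is therefore open and closed in the connected set $\Omega$. This contradicts $\tilde u\ge y$ on $\partial\Omega$.
\end{proof}

\subsection{End of the proof}
Since $c_\delta=0$, the bound \eqref{emb} holds for the pairs $(b_n,Q_m)$ for all $\mu>0$. Take $f=\mathbf 1_{B_1}$ and $\mu=1/T$. It follows that the probability of staying in $B_1$ until time $T$ is at most $CT^{-d/(2s)}$. Fix $T$ so that this is at most $0.04$, and put
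\[
F_i=\{\omega:\ \text{for some }t\le T,\ \ \omega_t\in K_{D_i}\text{ and }\omega([0,t])\cap S_{D_{1-i}}=\emptyset\}.
\]
The sets $F_0$ and $F_1$ are closed and disjoint. By Lemma \ref{l_hit}, $\PP^{n,m}_{x_0}(F_i)\ge3/4$ whenever $m\ge n\ge1$ and $n$ has parity $i$.

Each $b_n$ is bounded, so $T^n_t=\lim_me^{-t\Lambda(b_n,Q_m)}$ exists by Theorem \ref{thmA}(i). As $C_\infty$ is separable, we can choose $m_n\ge n$ with $e^{-t\Lambda(b_n,Q_{m_n})}-T^n_t\to0$ strongly, locally uniformly in $t$. By dominated convergence, $(b_n,Q_{m_n})$ is an approximation of $(b,Q)$.

Apply Theorem \ref{thmC}(i) to its even terms and to its odd terms. We obtain two Feller semigroups whose laws $\PP^0_x$ and $\PP^1_x$ are weak solutions of \eqref{sde} for every $x$. Since $F_i$ is closed, $\PP_{x_0}^i(F_i)\ge3/4$ for $i=0,1$. Hence $\PP^0_{x_0}\ne\PP^1_{x_0}$, and the semigroups differ. \qed

\section{Energy inequalities}\label{s_energy}

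For a regular pair, the formal adjoint of $L$ is $L^*w=-\dv((I+Q)\nabla w+bw)$.

\begin{lemma}\label{l_en}
Let $b\in\mathbf F_\delta$, $q\in\mathbf{BMO}^{-1}$ and $\mu\ge0$. Let $B$ be a ball, $0\le\eta\in C_c^\infty(B)$, and
\[
W=(1+|Q-(Q)_B|)|\nabla\eta|+(\sqrt\mu+\sqrt{c_\delta})\eta .
\]
Let $w\in W^{1,2}(B)$ be bounded above and below by positive constants. Then, with $C=C(d,\delta)$:
\begin{enumerate}[label={\rm(\alph*)}]
\item If $(\mu+L)w\ge a$ for a constant $a\ge0$, then $\|\eta\nabla\log w\|_2^2+a\langle\eta^2w^{-1}\rangle\le C\|W\|_2^2$.
\item If $(\mu+L)w\ge0$, $k>0$ and $\epsilon_k:=2+\frac2k-\sqrt\delta>0$, then $v=w^{-k/2}$ satisfies $\|\eta\nabla v\|_2\le C(k+\epsilon_k^{-1})\|Wv\|_2$.
\item If the pair is regular, $(\mu+L^*)w\ge0$ and $0<p<\min\{1,2/\sqrt\delta\}$, then $v=w^{p/2}$ satisfies $\|\eta\nabla v\|_2\le C(d,\delta,p)\|Wv\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
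We may assume $(Q)_B=0$. We test with $\eta^2\Theta(w)$, where $\Theta$ is a power. By anti-symmetry,
\[
\langle Q\nabla w,\nabla(\eta^2\Theta(w))\rangle=\langle Q\nabla w,\Theta(w)\nabla\eta^2\rangle .
\]
For unbounded $Q$, this identity and the use of such test functions are justified by mollification and \eqref{clms}.

(a) Take $\Theta(w)=w^{-1}$ and put $X=\|\eta\nabla\log w\|_2$. Since $\|b\eta\|_2\le C\|W\|_2$, we get $X^2+a\langle\eta^2w^{-1}\rangle\le CX\|W\|_2+\|W\|_2^2$.

In (b) and (c) put $X=\|\eta\nabla v\|_2$ and $Y=\|Wv\|_2$. By \eqref{fb}, $\|b\eta v\|_2\le\sqrt\delta X+CY$.

(b) Take $\Theta(w)=w^{-k-1}$. Then
\[
\frac{4(k+1)}{k^2}X^2\le\frac2kX\|b\eta v\|_2+\frac CkXY+Y^2 .
\]
So $\epsilon_kX^2\le CXY+\frac k2Y^2$, which gives the claim.

(c) Take $\Theta(w)=w^{p-1}$. Then
\[
\frac{4(1-p)}{p^2}X^2\le\frac{2(1-p)}pX\|b\eta v\|_2+\frac CpXY+2Y\|b\eta v\|_2+Y^2 .
\]
So $\frac{2(1-p)}p\big(\frac2p-\sqrt\delta\big)X^2\le C_p(XY+Y^2)$, and the coefficient on the left is positive.
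\end{proof}

\section{Proof of Proposition \ref{p_emb} (Embedding property)}

Since $\delta<\delta_d$, we can fix $p$ with $\frac{d-2}{d-1}<p<\min\{1,2/\sqrt\delta\}$. Define $s$ through its conjugate exponent:
\[
\frac1{s'}=\frac12+\Big(\frac2p-1\Big)\frac{d-2}{2d}=\frac1d+\frac{d-2}{pd}.
\]
The two bounds on $p$ give $d<s<\infty$.

Let $0\le g\in C_c^\infty$ with $\langle g\rangle=1$. The measure $G(dy)=\int g(x)R_\mu(x,dy)\,dx$ has mass $1/\mu$ and solves $(\mu+L^*)G=g$. By elliptic regularity and the strong maximum principle, it is a smooth positive function.

Put $v=G^{p/2}$ and $R=\mu^{-1/2}$. Let $B$ be a ball of radius $R$, and let $\eta\in C_c^\infty(2B)$ be a standard cut-off function equal to $1$ on $B$. As $p<1$ and $c_\delta<\mu$, the H\"older and John--Nirenberg inequalities give $\|Wv\|_2\le CR^{d/2-1}(G)_{2B}^{p/2}$. By Lemma \ref{l_en}(c), \eqref{fb} and the Sobolev inequality,
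\[
\big\||\nabla v|+|b|v+R^{-1}v\big\|_{L^2(B)}+\|v\|_{L^{2d/(d-2)}(B)}\le CR^{\frac d2-1}(G)_{2B}^{p/2}.
\]
The function $\mathcal G=|\nabla G|+|b|G+R^{-1}G$ is at most $C(|\nabla v|+|b|v+R^{-1}v)v^{2/p-1}$. By H\"older's inequality,
\[
\|\mathcal G\|_{L^{s'}(B)}\le CR^{\frac{d-2}p}(G)_{2B}=CR^{-1-\frac ds}\langle G\mathbf 1_{2B}\rangle .
\]
Sum over a cover of $\R^d$ by balls $B$ whose doubles have bounded overlap. Since $\langle G\rangle=R^2$, we obtain $\|\mathcal G\|_{s'}\le C\mu^{-\kappa/2}$.

Now $\langle g,R_\mu f\rangle=\langle G,f\rangle$, and $\langle G,\dv F\rangle=-\langle\nabla G,F\rangle$ for $F\in C^1_b\cap L^s$. As $g$ is arbitrary, \eqref{emb} follows for continuous data. In particular each kernel $R_\mu(x,\cdot)$ has a density in $L^{s'}$, so the first bound extends to Borel $f$.

If $\varphi$ is supported in a ball $B$ of radius $\ell$, then
\[
\varphi-\mu R_\mu\varphi=R_\mu L\varphi=-R_\mu\dv\big((I-Q+(Q)_B)\nabla\varphi\big)+R_\mu(b\cdot\nabla\varphi).
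\]
So \eqref{emb} and the John--Nirenberg inequality give the first bound in \eqref{exit}.

For the second, take $0\le\varphi\le1$ supported in $B_\ell(x)$, with $\varphi(x)=1$ and $|\nabla\varphi|\le2/\ell$. Then $\psi=\mu R_\mu(1-\varphi)$ differs from $1-\varphi$ by at most $\epsilon=C(\mu\ell^2)^{-\kappa/2}$. The process $e^{-\mu t}\psi(\omega_t)$ is a non-negative supermartingale. Hence $\epsilon\ge\psi(x)\ge\EE_xe^{-\mu\tau_\ell}-\epsilon$. \qed

\section{Proof of Proposition \ref{p_hol} (H\"older continuity)}

By density we may take $f\in C_c^\infty$ with $\|f\|_\infty=1$. Then $u=R_\mu f$ is smooth, $|u|\le1/\mu$ and $|Lu|\le2$. It suffices to find $\epsilon=\epsilon(d,\delta,N)\in(0,\frac14)$ such that
\begin{equation}\label{osc}
\operatorname*{osc}_{B_\ell}u\le\Big(1-\frac\epsilon8\Big)\operatorname*{osc}_{B_{4\ell}}u+\frac{4\ell^2}\epsilon
\end{equation}
for concentric balls with any centre and $\ell\le(1+c_\delta)^{-1/2}$. Iterating \eqref{osc} then gives the proposition.

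Let $O=\operatorname{osc}_{B_{4\ell}}u$. We may assume $O\ge4\ell^2/\epsilon$. One of the functions $\frac2O(u-\inf_{B_{4\ell}}u)$ and $\frac2O(\sup_{B_{4\ell}}u-u)$ is at least $1$ on half of $B_{2\ell}$. Call it $w$. In $B_{4\ell}$ we have $0\le w\le2$ and $|Lw|\le\epsilon\ell^{-2}$, so $(\ell^{-2}+L)(w+\epsilon)\ge0$.

Lemma \ref{l_en}(a) gives $\|\nabla\log(w+\epsilon)\|^2_{L^2(B_{2\ell})}\le C\ell^{d-2}$. The negative part of $\log(w+\epsilon)$ vanishes on half of $B_{2\ell}$. By Poincar\'e's inequality, the set $Z=\{w<\epsilon\}\cap B_{2\ell}$ therefore satisfies
\[
|Z|\le C\ell^d|\log2\epsilon|^{-2}.
\]

Let $x\in B_\ell$, and let $\xi$ be an independent exponential time of rate $K\ell^{-2}$, $K\ge4$. By Proposition \ref{p_emb},
\[
\PP_x(\tau_\ell\le\xi)\le CK^{-\kappa/2},\qquad\PP_x(\omega_\xi\in Z)\le CK^{\frac d{2s}}|\log2\epsilon|^{-\frac2s}.
\]
Choose $K$, and then $\epsilon$, so that both probabilities are at most $1/4$. Dynkin's formula gives
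\[
w(x)\ge\EE_xw(\omega_{\xi\wedge\tau_\ell})-\epsilon\ell^{-2}\,\EE\xi\ge\frac\epsilon2-\frac\epsilon K\ge\frac\epsilon4 .
\]
This proves \eqref{osc}. \qed

\section{Proof of Proposition \ref{p_uni} (Uniqueness of bounded solutions)}

Suppose that $u\neq0$. Changing its sign if necessary, we have $M=\operatorname{ess\,sup}u>0$. For $\epsilon>0$ put $w=M+\epsilon-u$, so that $(\mu+L)w\ge\mu M$. The constants below do not depend on $\epsilon$ or on the common centre of the balls. By Lemma \ref{l_en}(a),
\begin{equation}\label{L1}
\|w^{-1}\|_{L^1(B_2)}\le C .
\end{equation}

Let $\theta=(\frac d{d-2})^{1/2}$. Combine Lemma \ref{l_en}(b) with the Sobolev, H\"older and John--Nirenberg inequalities. For $1\le\rho<\rho'\le2$ and any $k>0$ with $\epsilon_k=\frac2k-\frac{2\gamma(\delta)}{d-2}>0$, we get
\begin{equation}\label{moser}
\|w^{-1}\|_{L^{k\theta^2}(B_\rho)}\le\Big(\frac{C(1+k+\epsilon_k^{-1})}{\rho'-\rho}\Big)^{2/k}\|w^{-1}\|_{L^{k\theta}(B_{\rho'})}.
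\end{equation}

If $\delta\le4$, then every $k$ is admissible and $\epsilon_k^{-1}\le k/2$. Iterate \eqref{moser} with $k=\theta^{j-1}$ and radii $1+2^{-j}$, $j\ge0$, starting from \eqref{L1}. The product of the constants converges, so $w^{-1}\le C$ a.e.\ on every unit ball. For small $\epsilon$ this contradicts $\operatorname{ess\,inf}w=\epsilon$.

If $\delta>4$ and $\alpha>\gamma(\delta)$, then every $k\le(d-2)/\alpha$ is admissible. Apply \eqref{moser} finitely many times, starting with $k\theta\le1$ and ending with $k=(d-2)/\alpha$. This gives $\|w^{-1}\|_{L^{d/\alpha}(B_1)}\le C$. Centre the ball at a point where $w\le2\epsilon$. By H\"older continuity,
\[
\int_{|y|<1}(2\epsilon+C|y|^\alpha)^{-d/\alpha}dy\le C,
\]
which fails as $\epsilon\downarrow0$. \qed

\section{Proof of Proposition \ref{p_wire} (Short circuit)}\label{s_wire}

Let $\Gamma$ be the union of $J$ and the arc. Fix an open set $U'$ with $\Gamma\subset U'\Subset U$. We construct $Q$ by three successive approximations. Their coefficients do not depend on the pair $(b,u)$, and each of them converges for every pair. So it is enough to treat one pair.

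\emph{Step 1: the limit problem.} The space $V$ is closed in $W^{1,2}_0(U)$ and is stable under $y\mapsto(y-k)_+$ for $k\ge0$. The proof of the weak maximum principle \cite[Theorem 8.1]{GT} uses only such test functions. It shows that if $y\in V$ and $\mathcal E(y,\varphi)\le0$ for all $0\le\varphi\in V$, then $y\le0$.

By the Fredholm alternative there is thus a unique $z_\infty\in u+V$ with $\mathcal E(z_\infty,\cdot)=0$ on $V$. Moreover $u-z_\infty\ge0$, and $u-z_\infty\not\equiv0$ by hypothesis. Being an element of $V$, this difference cannot vanish identically on $U\setminus J$. On that connected set it is a continuous supersolution. Hence $z_\infty<u$ on $U\setminus J$, and in particular on $\partial U'$.

It now suffices to find $Q\in C_c^\infty(U')$ for which $z<u$ on $\partial U'$. Indeed, the maximum principle then gives $z\le u$ in $U\setminus\bar U'$.

Below we consider solutions of equations $-\dv(A\nabla y)+b'\cdot\nabla y=0$ in $U$, with $y=u$ on $\partial U$. The symmetric part of $A$ is at least $I$, and $A=I$, $b'=b$ outside a compact subset of $U'$. By the maximum principle $|y|\le\sup|u|$. Let $u_0$ be a Lipschitz function equal to $u$ near $\partial U$ and to $0$ on $U'$. Testing with $y-u_0$ gives
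\begin{equation}\label{wb}
\langle A\nabla y,\nabla y\rangle\le C(U,u,u_0,\|b'\|_\infty).
\end{equation}
In each of our sequences the equation does not change near $\partial U'$. By interior estimates, weak convergence in $W^{1,2}$ then implies uniform convergence on $\partial U'$.

\emph{Step 2: a conducting fibre.} Choose smooth connected neighbourhoods $G_k$ shrinking to $\Gamma$. Choose $\psi_k\in C_c^\infty(U')$ with supports shrinking to $\Gamma$, such that $\lambda_k=1+\psi_k^2\ge kP_k$ on $G_k$. Here $P_k$ is the constant in the Poincar\'e inequality $\inf_{c\in\R}\|y-c\|^2_{L^2(G_k)}\le P_k\|\nabla y\|^2_{L^2(G_k)}$.

Let $y_k$ be the solution for $A=\lambda_kI$ and $b'=b$. By \eqref{wb}, $y_k$ is bounded in $W^{1,2}$, and its distance in $L^2(J)$ from the constants tends to $0$. So every weak limit point $y$ belongs to $u+V$. It satisfies $\mathcal E(y,\varphi)=0$ for all $\varphi\in C_c^\infty(U)$ that are constant near $\Gamma$.

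These test functions are dense in $V$. To see this, subtract from an element of $V$ a multiple of a cut-off function equal to $1$ near $\Gamma$, so that the remainder lies in $W_0^{1,2}(U\setminus J)$. This space equals $W_0^{1,2}(U\setminus\Gamma)$, because an arc has zero capacity for $d\ge3$.

Thus $y_k\to z_\infty$ weakly. Fix $k$ with $y_k<u$ on $\partial U'$, and write $\psi=\psi_k$, $\lambda=\lambda_k$.

\emph{Step 3: lamination.} Let $a={\rm diag}(a_1,\dots,a_d)\ge I$ and $b'$ be smooth and as in Step 1. Fix an index $j$ and functions $f_l\in C_c^\infty(U')$, $l\ne j$. Put
\[
s_l=\sqrt2f_l(x)\cos(lx_j/\epsilon),\qquad Q_\epsilon=\sum_{l\ne j}s_l\,(e_l\otimes e_j-e_j\otimes e_l),\qquad a^*=a+\sum_{l\ne j}\frac{f_l^2}{a_j}\,e_l\otimes e_l .
\]
We claim that the solutions $y_\epsilon$ for $(a-Q_\epsilon,b')$ converge weakly, as $\epsilon\to0$, to the solution for $(a^*,b')$.

They are bounded in $W^{1,2}$ by \eqref{wb}. For $\varphi\in C_c^\infty(U)$, use the test function
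\[
\varphi_\epsilon=\varphi+\epsilon\sum_{l\ne j}\frac{\sqrt2f_l}{l\,a_j}\sin(lx_j/\epsilon)\nabla_l\varphi .
\]
A direct computation gives $(a+Q_\epsilon)\nabla\varphi_\epsilon=a^*\nabla\varphi+\Xi_\epsilon+O(\epsilon)$. Here $\Xi_\epsilon^j=0$ and, for $l\ne j$,
\[
\Xi^l_\epsilon=s_l\nabla_j\varphi+\frac1{a_j}\Big(s_l\sum_{m\ne j}s_m\nabla_m\varphi-f_l^2\nabla_l\varphi\Big).
\]
These components have mean zero in the fast variable $x_j/\epsilon$. Since $\Xi^j_\epsilon=0$, the divergence does not differentiate that variable. So $\dv\Xi_\epsilon\to0$ weakly in $L^2$, and $\langle\nabla y_\epsilon,\Xi_\epsilon\rangle=-\langle y_\epsilon,\dv\Xi_\epsilon\rangle\to0$ by Rellich's theorem. Every weak limit point therefore solves the Dirichlet problem for $(a^*,b')$, which proves the claim.

\emph{Step 4: conclusion.} Apply Step 3 with $a={\rm diag}(\lambda,\dots,\lambda,1)$, $b'=b$, $j=1$, $f_d=\psi\sqrt\lambda$, and all other $f_l=0$. Then $a^*=\lambda I$. So there is an anti-symmetric $Q'\in C_c^\infty(U')$ such that the solution for $(a-Q',b)$ is less than $u$ on $\partial U'$. This is also the solution for $(a,b+q')$, where $q'$ is the smooth drift with stream matrix $Q'$.

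Apply Step 3 again, now with the matrix $I$, with $b'=b+q'$, $j=d$, and all $f_l=\psi$. The limit matrix is ${\rm diag}(\lambda,\dots,\lambda,1)$. So there is an anti-symmetric $Q''\in C_c^\infty(U')$ such that the solution for $(I-Q'',b+q')$ is less than $u$ on $\partial U'$. Take $Q=Q'+Q''$. \qed

\end{document}
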